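\documentclass[11pt]{amsart}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Claim}{Claim}

\title{The almost alternating diagrams of composite links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menasco proved that a composite link has no prime alternating diagram. This fails for diagrams which are one crossing change away from alternating. We characterize the almost alternating diagrams of composite links. As a corollary, an almost alternating link has at most one non-alternating prime factor. We also find all closed incompressible, meridionally incompressible surfaces in the complement of a non-split link with a prime almost alternating diagram. There is at most one, and its genus is read from a dissection of a square into squares.
\end{abstract}

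\maketitle

\section{Introduction}

This paper asks when a link diagram on $S^2$ represents a composite link. The answer is known for alternating diagrams \cite{Me}, closed positive braids \cite{Cr} and positive diagrams \cite{Oz}. In each of these cases a connected sum is always visible. We treat almost alternating diagrams, in which a connected sum can be hidden.

A diagram is {\it prime} if it is connected and every circle meeting it transversely in two points has no crossings on one side. A {\it splitting sphere} for a link $L$ is a sphere in $S^3-L$ with components of $L$ on both sides. A {\it decomposing sphere} meets $L$ transversely in two points and bounds no ball meeting $L$ in just an unknotted arc. A non-split link is {\it composite} if it has a decomposing sphere. It is {\it prime} if it is neither composite nor the trivial knot. A closed connected surface $F\subset S^3-L$ of positive genus is {\it c-essential} if it is incompressible and no disc $\Delta$ with $\Delta\cap F=\partial\Delta$ meets $L$ transversely in one point.

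\begin{Thm}[Menasco \cite{Me}, Bankwitz \cite{Ba}]\label{T:Me}
A prime alternating diagram with at least two crossings represents a prime link, whose complement contains no c-essential surface.
\end{Thm}

A non-alternating diagram $D$ is {\it almost alternating} if changing one crossing $\delta$, the {\it dealternator}, makes it alternating. Adams et al.\ introduced these diagrams and extended the second half of Theorem \ref{T:Me} to knots.

\begin{Thm}[Adams et al.\ \cite{Ad1}]\label{T:Ad}
If a prime knot has an almost alternating diagram, then its complement contains no c-essential surface. So the knot is hyperbolic or a torus knot.
\end{Thm}

Here primeness is a hypothesis on the knot, and links are excluded. Extending the first half of Theorem \ref{T:Me} means reading three things from $D$: whether the link is split, whether it is trivial, and whether it is composite. Tsukamoto settled the first two questions in \cite{Ts1} and \cite{Ts2}.

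Colour the regions of $D$ black and white. The {\it Tait graph} $G_b$ has the black regions as vertices and the crossings as edges, and $G_w$ is defined in the same way from the white regions. Let $g_b$ and $g_w$ be the lengths of the shortest cycles through $\delta$ in these graphs. A prime almost alternating diagram has a {\it flyped clasp} if $\min(g_b,g_w)=2$, and a {\it flyped tongue} if $g_b=g_w=3$. The second term is Tsukamoto's; see Lemma \ref{L:moves} for the picture. We use his theorem in the following form.

\begin{Thm}[Tsukamoto \cite{Ts2}]\label{T:Ts}
Let $D$ be an almost alternating diagram of the trivial knot with no nugatory crossing and no bigon region at $\delta$. Then $g_b\le3$ and $g_w\le3$.
\end{Thm}

To our knowledge the third question has remained open. Riley and Taylor \cite{RT} recently gave a sufficient condition for primeness. It allows several dealternators, but restricts the regions near each of them. Connected sums in the larger class of toroidally alternating knots are studied in \cite{Ad3}.

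The answer involves one new configuration. Each of the two strands through $\delta$ passes over three consecutive crossings $a,\delta,b$, or under three. Such a strand is a {\it strap} if there is a disc $Z\subset S^2$ with the following properties:
\begin{itemize}
\item[(1)] $Z$ contains at least one crossing, and $\partial Z$ meets $D$ transversely in four points;
\item[(2)] two opposite points among these four are joined outside $Z$ by an arc of the strand whose only crossings are $a,\delta,b$.
\end{itemize}
Our main theorem is as follows.

\begin{Thm}\label{T:Main}
Let $D$ be a prime almost alternating diagram with no flyped clasp and no flyped tongue. Then $D$ represents a composite link if and only if $D$ has a strap.
\end{Thm}

For an example, draw $K_4$ in the plane, choose a path of three edges, and double the other three edges. Take this graph as $G_b$, with $\delta$ the middle edge of the path. The diagram is prime, and $(g_b,g_w)=(3,4)$. The path is a strap, and the diagram represents a connected sum of two trefoils.

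\subsection{The prime factors of an almost alternating link}

Each of the three configurations permits a simplification, which we describe in Section \ref{S:moves}. A flyped clasp is removed by a flype and a Reidemeister move of type II. A flyped tongue is removed by flypes and the untongue move of \cite{Ad2,Ts2}. At a strap we replace the tangle in $Z$ by a tangle without crossings, which takes off an alternating summand. None of these moves increases the number of crossings. We call a prime almost alternating diagram {\it tight} if it has no flyped clasp, no flyped tongue and no strap.

\begin{Thm}\label{T:Red}
By these moves, and by cutting along circles which meet the diagram in at most two points, every almost alternating diagram is taken apart into alternating diagrams and at most one tight diagram. The link is recovered from the pieces by split unions and connected sums. A tight diagram represents a prime link.
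\end{Thm}

Together with Theorem \ref{T:Me}, this reads the prime factors off the diagram.

\begin{Cor}\label{C:sum}
A non-split link has an almost alternating diagram only if at most one of its prime factors is non-alternating, and that factor has an almost alternating diagram. In particular, a connected sum of two non-split, non-alternating links is never almost alternating.
\end{Cor}

\subsection{Closed surfaces and squared squares}

Let $D$ be a prime almost alternating diagram of $L$. Regard $G_b-\delta$ as a network of unit resistors whose poles are the ends of $\delta$. Write $\tau$ for the number of spanning trees. The resistance between the poles is $\tau(G_b/\delta)/\tau(G_b-\delta)$, and the Goeritz matrix gives
$$\det L=|\tau(G_b-\delta)-\tau(G_b/\delta)|.$$
So $\det L=0$ exactly when the resistance is $1$. In this case let $\mu$ be the least positive total current for which the current in every edge is an integer. Let $c_v$ be the absolute value of the current in the edge $v$, and put $\sigma=\sum_{v\ne\delta}c_v$. By the correspondence of Brooks, Smith, Stone and Tutte \cite{BSST}, the non-zero $c_v$ are the sides of squares which tile a square of side $\mu$.

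\begin{Thm}\label{T:Closed}
Let $D$ be a prime almost alternating diagram of $L$.
\begin{itemize}
\item[(1)] If $\det L\ne0$, then $L$ is non-split and $S^3-L$ contains no c-essential surface.
\item[(2)] If $\det L=0$ and $\sigma=3\mu-2$, then $L$ is split.
\item[(3)] If $\det L=0$ and $\sigma\ne3\mu-2$, then $L$ is non-split and $S^3-L$ contains exactly one c-essential surface up to isotopy. Its genus is $1+(\sigma-3\mu)/2$.
\end{itemize}
\end{Thm}

A knot has odd determinant, so (1) contains Theorem \ref{T:Ad}. For links we obtain the following.

\begin{Cor}\label{C:hyp}
Let $D$ be a tight diagram of $L$. If $\det L=0$ and $\sigma=3\mu$, then the exterior of $L$ contains exactly one essential torus up to isotopy. Otherwise $L$ is hyperbolic or its exterior is Seifert fibered.
\end{Cor}

We do not list the Seifert fibered cases; for knots see \cite{Ab}.

The pretzel link $P(q,\dots,q,-1)$, with $q$ entries equal to $q$, corresponds to the $q\times q$ grid. It is split for $q=2$. For $q\ge3$ its surface has genus $(q-1)(q-2)/2$; compare \cite{Oe}. Duijvestijn's squared square \cite{Du} has $21$ tiles, $\mu=112$ and $\sigma=434$. It gives a diagram with $22$ crossings whose only c-essential surface has genus $50$.

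\subsection{Organization of the paper}

We use the crossing-ball technique of \cite{Me}, which is recalled in Section \ref{S:pre}. The central idea comes from \cite{Ad1,Ts1,Ts2}. In the terms of \cite{Ts2}, the intersection curves of a surface tend to be {\it anchored} at the dealternator, and anchored curves are concentric. In Section \ref{S:levels} we turn the concentric order into a height function, which divides the saddles of the surface among paths in the Tait graphs. The Euler characteristic is then controlled by the lengths of these paths. We apply this to closed surfaces in Section \ref{S:closed} and to decomposing spheres in Section \ref{S:dec}. Section \ref{S:moves} describes the moves, and Section \ref{S:proofs} assembles the proofs.

\section{Preliminary}\label{S:pre}

Let $D$ be a prime diagram with at least two crossings on a sphere $S\subset S^3$. It has no nugatory crossing, so neither Tait graph has a loop.

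Place a small {\it crossing-ball} at each crossing $v$. Its boundary, the {\it bubble} at $v$, is divided by $S$ into hemispheres $\theta_v^+$ and $\theta_v^-$. Outside the crossing-balls the link $L$ lies on $S$, where it consists of the {\it edges} of $D$. The overstrand at $v$ runs through the centre of $\theta_v^+$, and the understrand through the centre of $\theta_v^-$. The {\it axis} of $v$ is the diameter joining these two centres. Let $S^\pm$ be the sphere obtained from $S$ by replacing each equatorial disc with $\theta_v^\pm$. Let $B^\pm$ be the ball bounded by $S^\pm$ which contains no crossing-ball.

\subsection{Basic position}

Let $F$ be a splitting sphere, a decomposing sphere or a c-essential surface. The points of $F\cap L$ are called {\it punctures}. We say that $F$ is in {\it basic position} if it is transverse to $S^\pm$, its punctures lie on edges, and it meets each crossing-ball in a stack of saddle-shaped discs, each crossing the axis once. A surface transverse to the axes can be put in basic position without changing its number of intersections with them.

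The components of $F\cap S^+$ and $F\cap S^-$ are the {\it positive} and {\it negative curves}. Let $k_v$ be the number of saddles at $v$, and number them from the bottom. Each saddle has two {\it sides} on $\theta_v^+$, parallel to the overstrand and separated by it. It has two more on $\theta_v^-$, placed in the same way about the understrand. The sides of the $j$-th saddle are $j$-th from the centre on $\theta_v^-$, and $(k_v+1-j)$-th from the centre on $\theta_v^+$. The {\it transversal} of $\theta_v^\pm$ is an arc through its centre which crosses each of its $2k_v$ sides once.

The saddles and punctures met by a curve are its {\it vertices}. They divide the rest of the curve into {\it arcs}, each lying in a region and carrying the colour of that region. Four arcs end at a saddle, one in each corner of the crossing, and two arcs end at a puncture. Every arc belongs to one positive curve and one negative curve. Along a curve the colours of the arcs alternate.

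\subsection{Standard position}

A surface $F$ in basic position is in {\it standard position} if the following hold.
\begin{itemize}
\item[(St1)] Every curve bounds a disc in $F\cap B^\pm$.
\item[(St2)] Every curve meets a bubble.
\item[(St3)] No curve contains two sides on the same bubble.
\item[(St4)] No arc joins a saddle at $v$ to a puncture on an edge which ends at $v$.
\end{itemize}
In this case, counting cells gives
\begin{equation}\label{E:euler}
\chi(F)=(\text{number of curves})-(\text{number of saddles}),
\end{equation}
where a decomposing sphere is regarded as a closed surface.

The next proposition is essentially in \cite{Me}. We include the proof, since $D$ need not be alternating.

\begin{Prop}\label{P:std}
If $L$ is split, then some splitting sphere is in standard position. If $L$ is composite, then some decomposing sphere is in standard position. If $L$ is non-split, then every c-essential surface is isotopic to one in standard position.
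\end{Prop}

\begin{proof}
Among the surfaces allowed by the statement, take $F$ in basic position with the fewest saddles, and subject to this with the fewest curves. There is at least one curve, since $F$ cannot lie in a ball disjoint from $L$.

Suppose that (St1) fails. Then $F\cap B^\pm$ has a compressing disc in $B^\pm$. Its boundary bounds a disc in $F$ without punctures. This follows from incompressibility if $F$ is c-essential, and otherwise from the fact that $L$ meets a sphere an even number of times. Surgery divides $F$ into a sphere disjoint from $L$ and another surface. If $L$ is split, one of the two is a splitting sphere. If not, the sphere bounds a ball in $S^3-L$ and the other surface is isotopic to $F$. The discarded piece contains a curve, so this contradicts minimality.

A curve which meets no bubble is both positive and negative. By (St1), $F$ is then a sphere meeting $S$ in this curve alone. As $D$ is prime, $F$ bounds a ball which meets $L$ in nothing or in an unknotted arc. This proves (St2).

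Suppose that (St3) fails, say on $\theta_v^+$. The transversal determines a walk in the tree dual to the positive curves, and this walk uses some edge twice. So it crosses some curve $C$ twice in succession. The segment between these two points and an arc in the disc of $C$ bound a disc $\Delta\subset B^+$ whose interior misses $F$. If the two sides belong to different saddles, extend $\Delta$ to the axis and push $F$ across it. This removes two saddles.

Otherwise both sides belong to the top saddle. Then $\Delta$ extends to a disc with boundary on $F$ which meets $L$ once and contains the top segment of the axis. This is impossible if $F$ is c-essential, by definition, and if $F$ is a splitting sphere, by parity. If $F$ is a decomposing sphere, the disc divides one of the balls bounded by $F$ into two. One of these contains more than an unknotted arc, so its boundary is a decomposing sphere. It meets the axes fewer times than $F$. This proves (St3).

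An arc violating (St4) cuts off from its region a triangle with one side on the edge and one on the bubble. Take an innermost such triangle. By (St2) and (St3), and since there are only two punctures, its interior misses $F$. Sliding $F$ across it moves the puncture past the crossing and removes a saddle.
\end{proof}

From now on $F$ is in standard position.

\begin{Lem}\label{L:two}
If a curve has exactly two vertices, then both are saddles, and their crossings are joined by an edge of $D$. This edge is under at both ends if the curve is positive.
\end{Lem}

\begin{proof}
The curve projects to a circle meeting $D$ in two points, one for each vertex. For a side on $\theta_v^+$ the point lies on an edge which is under at $v$. Since $D$ is prime, the two points lie on the same edge. Punctures are excluded by (St2) and (St4).
\end{proof}

\section{A surface in the complement of an almost alternating diagram}\label{S:levels}

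From now on $D$ is also almost alternating, and $D^*$ is the alternating diagram obtained by changing $\delta$. We put $m=k_\delta$ and $s=\sum_{v\ne\delta}k_v$. Reflection in $S$ exchanges the positive and negative curves and preserves $g_b$, $g_w$ and straps. So every statement below also holds with the signs exchanged.

\subsection{Sources and sinks}

Direct each edge of $D^*$ from its overcrossing to its undercrossing. The boundary of every region is then a directed cycle.

Let $C$ be a curve with a co-orientation. An arc of $C$ divides the boundary of its region into two directed paths, and the co-orientation points towards one of them. Direct the arc from the initial point of that path to its terminal point. The following is Menasco's alternating property in this notation.

\begin{Lem}\label{L:alt}
At each vertex of $C$, the two arcs of $C$ both arrive or both leave. Thus sinks and sources alternate along $C$. If $C$ is negative, then a saddle at $v\ne\delta$ is a sink exactly when the co-orientation points towards the centre of $\theta_v^-$. The rule is reversed at $\delta$, and both rules are reversed for a positive curve.
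\end{Lem}

\begin{proof}
An arc arrives at a corner of $v$ exactly when the co-orientation points towards the edge of that corner which is under at $v$ in $D^*$. For a negative curve, the edge lying on the same side as the centre is under in $D$. For a positive curve it is over in $D$. At a puncture, both arcs are co-oriented towards the same half of the edge.
\end{proof}

\begin{Lem}\label{L:inner}
Suppose that a curve $C$ bounds a disc $E\subset S^\pm$ whose interior meets no curve of the same sign. Then every side in $C$ is outermost on its hemisphere, and the centre of that hemisphere lies outside $E$. Moreover, every second vertex of $C$ is a puncture or a saddle at $\delta$.
\end{Lem}

\begin{proof}
Follow a transversal from $C$ into $E$. By (St3) the other sides on the hemisphere belong to other curves, so we meet none of them. Hence we are moving away from the centre, starting from an outermost side. By Lemma \ref{L:alt}, the saddles of $C$ which are not at $\delta$ are all sinks or all sources.
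\end{proof}

\subsection{Floating curves}

Following \cite{Ts2}, call a curve {\it anchored} if it meets the bubble at $\delta$, and {\it floating} otherwise. By (St3) there are exactly $2m$ anchored curves of each sign. If $\varphi$ is the number of floating curves, then (\ref{E:euler}) becomes
\begin{equation}\label{E:count}
\chi(F)=3m+\varphi-s.
\end{equation}
The {\it inner disc} of a floating curve is the disc which it bounds in $S^\pm-\theta_\delta^\pm$. It contains no anchored curve of the same sign.

\begin{Lem}\label{L:float}
Suppose that there is a floating positive curve. Then $F$ is a decomposing sphere, and exactly one floating positive curve $C_0$ is innermost. The vertices of $C_0$ are, in order, a puncture, a bottom saddle, the other puncture, and a bottom saddle. Every negative curve is anchored.
\end{Lem}

\begin{proof}
By Lemma \ref{L:inner}, every second vertex of an innermost floating curve is a puncture. By Lemma \ref{L:two} the curve has more than two vertices. So it has four, including both punctures, and it is the only innermost one. Its sides are outermost on upper hemispheres, so they belong to bottom saddles.

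If there were a floating negative curve, an innermost one would also consist of the four arcs at the punctures and two sides. Then two corners of a saddle would be joined both by a positive side and by a negative side, which is impossible.
\end{proof}

\subsection{Levels and tracks}

By Lemma \ref{L:float} we may assume, after a reflection, that {\it every negative curve is anchored}. In particular $m\ge1$. The transversal of $\theta_\delta^-$ crosses each negative curve exactly once, so these curves are concentric. Number them $1,\dots,2m$ in this order, and co-orient them towards the higher numbers. This directs every arc. The {\it level} of an arc is the number of its negative curve.

\begin{Lem}\label{L:level}
\begin{itemize}
\item[(1)] At each saddle, a black arc and a white arc arrive on one side of the understrand, and a black arc and a white arc leave on the other. The side of arrival is the same for all saddles at one crossing.
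\item[(2)] At the $j$-th saddle of $v\ne\delta$, the level rises by $2j-1$. At the $j$-th saddle of $\delta$, it falls from $m+j$ to $m+1-j$.
\item[(3)] A positive curve without punctures is a directed cycle. If $F$ has punctures, then they lie on one positive curve, and one is a source and the other a sink.
\end{itemize}
\end{Lem}

\begin{proof}
By (St3) the transversal of $\theta_v^-$ crosses $2k_v$ distinct curves. As the curves are concentric, their numbers are consecutive and monotone along it. The co-orientation points towards the centre on the lower-numbered half of these sides, and away from it on the other half. Now (1) and (2) follow from Lemma \ref{L:alt}.

A positive side joins two corners on opposite sides of the understrand. So by (1) a positive curve keeps its direction at every saddle. It reverses direction at every puncture, because the two arcs there also belong to a negative curve. This gives (3).
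\end{proof}

The black arcs thus join up into directed paths through the saddles. Cut these paths at the saddles of $\delta$, and call the pieces {\it black tracks}. White tracks are defined in the same way. The {\it length} of a track is the number of saddles in its interior. No track is closed, since the level rises along it. A track is {\it full} if both of its ends are at $\delta$.

\begin{Lem}\label{L:track}
The lengths of the black tracks add up to $s$. There are $m$ full black tracks, unless $F$ has punctures and they lie on different black tracks, in which case there are $m-1$. A full black track has length at least $g_b-1$. The same holds for white tracks, with $g_w$ in place of $g_b$.
\end{Lem}

\begin{proof}
Each saddle not at $\delta$ is interior to exactly one black track. Exactly $m$ black tracks start at $\delta$, and one starts at a puncture if there are punctures. By Lemma \ref{L:level}(1), the tracks leave $\delta$ in one of its black regions and arrive in the other. So a full track is a walk in $G_b-\delta$ between the two ends of $\delta$.
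\end{proof}

\begin{Lem}\label{L:width}
Suppose that every curve is anchored. Then $\sum k_v=m$, where the sum has one term for each saddle interior to a given full track. If $F$ has punctures, then they lie on one negative curve. If moreover they lie on different black tracks, then the same formula holds for the union of these two tracks.
\end{Lem}

\begin{proof}
We can now define levels with the positive curves too. Apart from their directions, the tracks are unchanged. The $j$-th saddle at $v$ has negative rise $2j-1$ and positive rise $2(k_v+1-j)-1$, and these add up to $2k_v$. A full track between the $i$-th and $i'$-th saddles of $\delta$ has total negative rise $i+i'-1$. Its total positive rise is $(m+1-i)+(m+1-i')-1$. These add up to $2m$, which proves the formula.

By Lemma \ref{L:level}(3) and its reflection, the punctures lie on one positive curve and on one negative curve. So they have the same level of either sign, and the same computation applies to the union of their tracks.
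\end{proof}

\section{A closed surface}\label{S:closed}

In this section $F$ is a splitting sphere or a c-essential surface. By Lemma \ref{L:float} every curve is anchored, so $\chi(F)=3m-s$. We first recover the splitting criterion of \cite{Ts1}.

\begin{Prop}\label{P:nonsplit}
If $g_b\ge4$, then $L$ is non-split.
\end{Prop}

\begin{proof}
There are $m$ full black tracks, each of length at least $3$. So $s\ge3m$ and $\chi(F)\le0$. Hence no splitting sphere is in standard position, and Proposition \ref{P:std} applies.
\end{proof}

\begin{Prop}\label{P:current}
If such a surface $F$ exists, then $\det L=0$, $m=\mu$, and $k_v=c_v$ for every $v\ne\delta$. Moreover $F$ is determined by $D$ up to isotopy.
\end{Prop}

\begin{proof}
The black tracks define a flow on $G_b-\delta$. It has size $k_v$ in the edge $v$, and total value $m$ from one pole to the other. The white tracks define such a flow on $G_w-\delta$.

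All crossings other than $\delta$ look alike with respect to the colouring. So by Lemma \ref{L:level}(1), the white direction at $v\ne\delta$ is obtained from the black direction by a quarter turn whose sense does not depend on $v$. Conservation of the white flow therefore says that the black flow sums to zero around each white region not incident with $\delta$. Thus the black flow is the gradient of a potential, and it is the electrical current. Conservation in a white region at $\delta$ shows that the potential difference between the poles is $m$. Hence the resistance is $1$ and $\det L=0$. Also $m=r\mu$ and $k_v=rc_v$ for some positive integer $r$. By symmetry, the white flow is the electrical current in $G_w-\delta$.

\begin{Claim}\label{M:int}
Around each region, the corners at which arcs start are not interleaved with the corners at which arcs end.
\end{Claim}

Consider a black region $R$, and let $Y$ be the potential of the white current. As we go round $R$, the value of $Y$ on the adjacent white regions rises across corners of one kind and falls across corners of the other. If the two kinds were interleaved, there would be a number $t$ and four white regions, in cyclic order round $R$, on which $Y$ is alternately above and below $t$. By the maximum principle the vertices with $Y>t$ span a connected subgraph of $G_w$, and so do the vertices with $Y<t$. These subgraphs are disjoint, which contradicts planarity. White regions are treated in the same way. This proves the claim.

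By Claim \ref{M:int}, there is exactly one way to join the starting points in a region to the end points by disjoint arcs. The same is true for the current of total value $\mu$. So we can build a closed surface $F_0$ as follows. Put $c_v$ saddles at each $v\ne\delta$ and $\mu$ saddles at $\delta$, join them by these arcs, and cap the resulting curves with disjoint discs in $B^\pm$.

The union of $r$ parallel copies of $F_0$ has the same saddles as $F$, and hence the same arcs. By (St1) it is isotopic to $F$. Since $F$ is connected, $r=1$.
\end{proof}

For the converse we use a standard argument, which applies to any link.

\begin{Lem}\label{L:exist}
If $L$ is non-split and $\det L=0$, then $S^3-L$ contains a c-essential surface.
\end{Lem}

\begin{proof}
Let $M$ be the double branched cover, with involution $\iota$. Then $H^1(M;\mathbb Z)\ne0$, and $\iota$ acts on this group by $-1$ because $H^1(S^3;\mathbb Q)=0$. Take a smooth map $f_0\colon M\to S^1\subset\mathbb C$ which is not null-homotopic, and put $f(x)=f_0(x)\overline{f_0(\iota x)}$. Then $f$ is not null-homotopic and $f\circ\iota=\overline f$. The preimage of a regular value other than $\pm1$ is a homologically non-trivial surface, disjoint from its image under $\iota$. So it projects to an embedded surface in $S^3-L$.

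Compress this surface in $S^3-L$ as far as possible. The compressions lift to $M$ and preserve the homology class. So some resulting component $F'$ has a homologically non-trivial lift. It is not a sphere, since a sphere would bound a ball in $S^3-L$. Every loop on $F'$ lifts to $M$, and so has even linking number with $L$. Hence no disc with boundary on $F'$ meets $L$ once, and $F'$ is c-essential.
\end{proof}

\section{A decomposing sphere}\label{S:dec}

In this section we assume that $g_b\ge4$ and $g_w\ge3$, and that $F$ is a decomposing sphere in standard position. By (\ref{E:count}),
\begin{equation}\label{E:sphere}
s=3m-2+\varphi.
\end{equation}

\begin{Prop}\label{P:anch}
$F$ has a floating curve.
\end{Prop}

\begin{proof}
Suppose not, so that $s=3m-2$. By Lemma \ref{L:track}, there are only $m-1$ full black tracks, and the two tracks at the punctures have total length at most $1$. By Lemma \ref{L:width}, these two tracks contain exactly one saddle, at a crossing $x$ with $k_x=m$.

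If $m\ge2$, then another saddle at $x$ lies on a full black track. By Lemma \ref{L:width} this track has length $1$, which contradicts $g_b\ge4$. So $m=s=1$.

Now there are two curves of each sign, and one of each sign has no punctures. Each of these two curves has exactly two vertices, the saddles at $\delta$ and at $x$. One curve is positive and the other negative, so together they use at least three of the four arcs at $\delta$. Two of these arcs have the same colour, and they form a full track of length $1$. This contradicts $g_b,g_w\ge3$.
\end{proof}

\begin{Prop}\label{P:strap}
$D$ has a strap.
\end{Prop}

\begin{proof}
After a reflection, we may assume by Proposition \ref{P:anch} that there is a floating positive curve. Let $C_0$ be as in Lemma \ref{L:float}, with bottom saddles at the crossings $a$ and $b$. These crossings are distinct, and neither is $\delta$. We also write $a$ and $b$ for the two saddles. Every negative curve is anchored, so Lemma \ref{L:level} applies. With $P$ the source puncture and $Q$ the sink, $C_0$ consists of two directed paths
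$$P\to a\to Q,\qquad P\to b\to Q.$$
We choose the names so that the arcs $P\to a$ and $b\to Q$ are black.

\begin{Claim}\label{M:one}
$C_0$ is the only floating curve.
\end{Claim}

The inner disc of every floating curve contains $C_0$, so these discs are nested. Suppose that there is a next floating curve $C_1$. The annulus between $C_0$ and $C_1$ contains no other positive curve. So the side next to $C_0$ on $\theta_a^+$ belongs to $C_1$. By Lemma \ref{L:level}(1), these two parallel sides have the same direction. The same holds on $\theta_b^+$.

But $C_0$ passes $a$ and $b$ in opposite senses round the annulus. The curve $C_1$ has no punctures, so it is a directed cycle. This contradiction proves the claim.

\begin{Claim}\label{M:bottom}
The black arc leaving $a$ ends at the bottom saddle of $\delta$, and the black arc arriving at $b$ starts at that saddle.
\end{Claim}

By Claim \ref{M:one} and (\ref{E:sphere}) we have $s=3m-1$. By Lemma \ref{L:track}, the punctures lie on different black tracks, of total length at most $2$. One contains $a$ and the other contains $b$. So they are
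$$P\to a\to\delta_{i'}\qquad\text{and}\qquad\delta_i\to b\to Q,$$
where $\delta_j$ denotes the $j$-th saddle at $\delta$. Let $\lambda$ be the level of the two arcs at $P$. A bottom saddle raises the level by $1$. So $a\to\delta_{i'}$ has level $\lambda+1$, and $\delta_i\to b$ has level $\lambda$. By Lemma \ref{L:level}(2), $\lambda+1=m+i'$ and $\lambda=m+1-i$. Hence $i=i'=1$, which proves the claim.

Let $U$ be the positive curve containing the arc $a\to\delta_1$. It contains the positive side of $a$ which is not in $C_0$. Its side on $\theta_\delta^+$ is outermost. So the disc $E\subset S^+$ which is bounded by $U$ and misses the centre of $\theta_\delta^+$ contains no other anchored positive curve.

The saddles $a$ and $\delta_1$ are consecutive on $U$. By Lemma \ref{L:alt}, the centres of $\theta_a^+$ and $\theta_\delta^+$ lie on the same side of $U$. The transversal of $\theta_a^+$ joins its centre to $C_0$ without meeting $U$, so $C_0$ also lies outside $E$. Thus Lemma \ref{L:inner} applies to $U$. Since $U$ has no punctures and meets $\delta$ once, it has just two vertices. By Lemma \ref{L:two}, $a$ and $\delta$ are joined by an edge which is under at both ends.

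The same argument applies to the positive curve containing $\delta_1\to b$, which passes $\delta$ on the other side. So one strand passes under $a,\delta,b$ in succession.

Let $Z$ be the projection to $S$ of the inner disc of $C_0$. It contains none of $a,\delta,b$. Its boundary meets $D$ in four points. In cyclic order, they are $P$, a point on the edge of the strand beyond $a$, the puncture $Q$, and a point on the edge of the strand beyond $b$. If $Z$ contained no crossing, then the edge beyond $a$ would run on through $P$ or $Q$, contrary to (St4). Hence the strand is a strap.
\end{proof}

\section{The moves}\label{S:moves}

The first lemma restates the reductions of \cite{Ad2,Ts1,Ts2} for our definitions.

\begin{Lem}\label{L:moves}
If $D$ has a flyped clasp or a flyped tongue, then flypes and Reidemeister moves of types {\rm II} and {\rm III} turn it into a diagram with two fewer crossings, which is alternating or almost alternating.
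\end{Lem}

\begin{proof}
If $\delta$ and $x$ form a cycle in a Tait graph, then a flype brings $x$ next to $\delta$. The two crossings cancel, and the result is alternating.

Suppose that $g_b=g_w=3$. Draw a shortest cycle through $\delta$ of each colour as a circle on $S$. The circles cross at $\delta$, so they cross at exactly one more crossing $q$. Let $x$ and $y$ be their third crossings. The circles cut $S$ into four discs. Since $D$ is prime, the disc which touches neither $x$ nor $y$ contains just an edge $\delta q$. Each of the two discs adjacent to it contains a $2$-tangle, across which we flype $x$ or $y$.

The edge $\delta q$ is now flanked by triangular regions $\delta qx$ and $\delta qy$. This is a tongue. The two strands through $x$ and $y$ bound a bigon, and the same strand is over at both corners. The strand along $\delta q$ passes over both of them, or under both. Slide it across $x$, and then cancel $x$ with $y$. This is the untongue move. Two crossings remain of the four. The diagram becomes alternating if we change the one which lies on the two strands that formerly crossed at $q$.
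\end{proof}

Now suppose that $D$ has a strap with disc $Z$. Let $D_0$ be obtained from $D$ by replacing the tangle in $Z$ with either of the two tangles consisting of two disjoint arcs. Let $D_Z$ be obtained by closing the tangle in $Z$ with a single crossing. At this crossing the strap passes under or over, as it does at $\delta$. Let $L_0$ and $L_Z$ be the links represented by these diagrams. The isotopy in the next proof is a pass move of the kind used for links of Turaev genus one in \cite{AL}.

\begin{Lem}\label{L:unstrap}
$L$ is a connected sum of $L_0$ and $L_Z$. The diagram $D_0$ is almost alternating, and $D_Z$ is a prime alternating diagram with at least two crossings.
\end{Lem}

\begin{proof}
Outside $Z$ the strap lies below everything else, or above everything else. So we may move it until it runs along $\partial Z$ and crosses only one strand. A slightly larger disc then meets the diagram in two boundary points, and it exhibits $L_Z$ as a summand. The other summand does not depend on the tangle in $Z$. For a tangle without crossings the first summand is the trivial knot, so the other summand is $L_0$.

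The directed edges of $D^*$ cross $\partial Z$ alternately inwards and outwards. It follows that $D_Z$ is alternating, and that $D_0$ becomes alternating when $\delta$ is changed.

Consider a circle which meets $D_Z$ in at most two points and has crossings on both sides. The side missing the new crossing can be moved into $Z$. This contradicts the primeness of $D$, so $D_Z$ is prime.
\end{proof}

\begin{Prop}\label{P:conv}
If $g_b\ge4$, $g_w\ge3$ and $D$ has a strap, then $L$ is composite.
\end{Prop}

\begin{proof}
By Proposition \ref{P:nonsplit}, $L$ is non-split. By Lemma \ref{L:unstrap} and Theorem \ref{T:Me}, $L_Z$ is not the trivial knot. It remains to show that $L_0$ is not the trivial knot.

The circle $\partial Z$ passes through two black regions and two white regions. Two of the same colour lie on opposite sides of the strap, so they are not joined outside $Z$. They are not joined inside $Z$ either, because $D$ is prime and $Z$ contains a crossing. So the four regions are distinct. In each Tait graph, $a,\delta,b$ form a walk between the two regions of that colour met by $\partial Z$. There is no loop and no cycle of length two through $\delta$. Hence no region at $\delta$ meets $\partial Z$.

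Choose $D_0$ so that the two white regions are merged. The regions at $\delta$ are unchanged, so none of them is a bigon. A nugatory crossing of $D_0$ would be incident with both merged regions. It would therefore lie on the strap, but each of $a,\delta,b$ has one of its two white corners in a region at $\delta$. So $D_0$ has no nugatory crossing. Finally, the black Tait graph of $D_0$ is a subgraph of $G_b$, so it has no cycle of length at most three through $\delta$. By Theorem \ref{T:Ts}, $L_0$ is not the trivial knot.
\end{proof}

\section{Proofs of Theorems \ref{T:Main}, \ref{T:Red} and \ref{T:Closed}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Since $D$ has no flyped clasp and no flyped tongue, we may choose the colours so that $g_b\ge4$ and $g_w\ge3$. If $L$ is composite, then Proposition \ref{P:std} gives a decomposing sphere in standard position, and Proposition \ref{P:strap} gives a strap. The converse is Proposition \ref{P:conv}.
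\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Red}]
Suppose that the diagram is not prime. Cut it along a circle which shows this. The piece without $\delta$ is alternating, and the other piece is alternating or almost alternating. Suppose that the diagram is prime but not tight. Then Lemma \ref{L:moves} or Lemma \ref{L:unstrap} reduces the number of crossings, and the latter also produces one alternating piece. Repeating these steps, we end with alternating diagrams and at most one tight diagram.

The link of a tight diagram is non-split by Proposition \ref{P:nonsplit}. It is not the trivial knot by Theorem \ref{T:Ts}, and not composite by Theorem \ref{T:Main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sum}]
By Theorem \ref{T:Me}, the prime factors of an alternating link are alternating. The first statement now follows from Theorem \ref{T:Red} and the uniqueness of prime factors \cite{Ha}. A connected sum of alternating links is alternating. So every non-split, non-alternating link has a non-alternating prime factor, and the second statement follows.
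\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Closed}]
Suppose that $L$ is split, or that $L$ is non-split and has a c-essential surface. By Propositions \ref{P:std} and \ref{P:current}, $\det L=0$, and the splitting sphere in standard position or the c-essential surface has Euler characteristic $3\mu-\sigma$. This proves (1).

Now let $\det L=0$. If $L$ is split, then $3\mu-\sigma=2$. If $L$ is non-split, then a c-essential surface exists by Lemma \ref{L:exist}, so $3\mu-\sigma\le0$. This surface is unique by Propositions \ref{P:std} and \ref{P:current}. This proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:hyp}]
The link $L$ is prime by Theorem \ref{T:Red}. A c-essential torus is essential. Conversely, suppose that an essential torus $T$ is not c-essential. Surgery along a disc meeting $L$ once gives a sphere meeting $L$ twice, and $T$ is recovered by tubing this sphere along $L$. The sphere bounds a ball which meets $L$ in just an unknotted arc. If the tube lies in this ball, then $T$ is compressible. Otherwise $T$ is boundary-parallel. Both are contradictions.

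So the essential tori are exactly the c-essential surfaces of genus one, and Theorem \ref{T:Closed} determines them. If there is none, then $L$ is hyperbolic or its exterior is Seifert fibered, by Thurston's theorem \cite{Th}.
\end{proof}

\begin{thebibliography}{BSST}

\bibitem[Ab]{Ab} T. Abe, {\em An estimation of the alternation number of a torus knot}, J. Knot Theory Ramifications {\bf 18} (2009), 363--379.

\bibitem[Ad1]{Ad1} C. Adams, J. Brock, J. Bugbee, T. Comar, K. Faigin, A. Huston, A. Joseph and D. Pesikoff, {\em Almost alternating links}, Topology Appl. {\bf 46} (1992), 151--165.

\bibitem[Ad2]{Ad2} C. Adams, C. Arthur, D. Bruneau, T. Graber, J. Kucera, P. Vongsinsirikul and T. Welsh, {\em The reduction of almost alternating links and knots}, preprint (1993).

\bibitem[Ad3]{Ad3} C. Adams, {\em Toroidally alternating knots and links}, Topology {\bf 33} (1994), 353--369.

\bibitem[AL]{AL} C.W. Armond and A.M. Lowrance, {\em Turaev genus and alternating decompositions}, Algebr. Geom. Topol. {\bf 17} (2017), 793--830.

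\bibitem[Ba]{Ba} C. Bankwitz, {\em \"Uber die Torsionszahlen der alternierenden Knoten}, Math. Ann. {\bf 103} (1930), 145--161.

\bibitem[BSST]{BSST} R.L. Brooks, C.A.B. Smith, A.H. Stone and W.T. Tutte, {\em The dissection of rectangles into squares}, Duke Math. J. {\bf 7} (1940), 312--340.

\bibitem[Cr]{Cr} P.R. Cromwell, {\em Positive braids are visually prime}, Proc. London Math. Soc. (3) {\bf 67} (1993), 384--424.

\bibitem[Du]{Du} A.J.W. Duijvestijn, {\em Simple perfect squared square of lowest order}, J. Combin. Theory Ser. B {\bf 25} (1978), 240--243.

\bibitem[Ha]{Ha} Y. Hashizume, {\em On the uniqueness of the decomposition of a link}, Osaka Math. J. {\bf 10} (1958), 283--300.

\bibitem[Me]{Me} W.W. Menasco, {\em Closed incompressible surfaces in alternating knot and link complements}, Topology {\bf 23} (1984), 37--44.

\bibitem[Oe]{Oe} U. Oertel, {\em Closed incompressible surfaces in complements of star links}, Pacific J. Math. {\bf 111} (1984), 209--230.

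\bibitem[Oz]{Oz} M. Ozawa, {\em Closed incompressible surfaces in the complements of positive knots}, Comment. Math. Helv. {\bf 77} (2002), 235--243.

\bibitem[RT]{RT} H. Riley and S. Taylor, {\em Raccoon diagrams for knots and links}, preprint (2026), arXiv:2612.02181.

\bibitem[Th]{Th} W.P. Thurston, {\em Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. {\bf 6} (1982), 357--381.

\bibitem[Ts1]{Ts1} T. Tsukamoto, {\em A criterion for almost alternating links to be non-splittable}, Math. Proc. Camb. Philos. Soc. {\bf 137} (2004), 109--133.

\bibitem[Ts2]{Ts2} T. Tsukamoto, {\em The almost alternating diagrams of the trivial knot}, J. Topol. {\bf 2} (2009), 77--104; arXiv:math/0605018.

\end{thebibliography}

\end{document}
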